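# Source attributions are barycentric coordinates: short proofs of identifiability and consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Spada, Creamean, Shupe and Datta proved that the source attribution matrix of a non-negative factor model is identifiable under probabilistic separability, and that a maximum-volume algorithm estimates it consistently. We give shorter proofs of both results under a weaker hypothesis. The non-negative, mean-one linear combinations of the observed concentrations form a simplex, and the attributions are barycentric coordinates in that simplex. This proves identifiability with no ergodic theory, limits or scaling constants. Consistency follows from the same hypothesis and a one-line determinant inequality, which also gives an explicit error bound.

## 1. Results and background

Vectors are rows, and $\|\cdot\|$ is the $\ell^1$ norm. A matrix is *stochastic* if its rows are probability vectors. Random variables that agree almost surely are identified.

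The model is $Y=WH$. Here $W=(W_1,\dots,W_K)$ is a non-negative random vector with finite mean $\mu$, and $H$ is a fixed non-negative $K\times J$ matrix with rows $h_1,\dots,h_K$. The *source attribution matrix* $\Phi$ has entries

$$
\phi_{kj}=\frac{\mu_kH_{kj}}{\sum_\ell \mu_\ell H_{\ell j}}. \tag{1}
$$

The denominator is $\mathbb E Y_j$. We assume it is positive, as it must be for $\Phi$ to be defined.

Jin et al. [1] assume that the intensities form a stationary ergodic process whose marginal $W$ is *probabilistically separable*: for each $k$, the support of $W$ contains $c_ke_k$ for some $c_k>0$. We replace separability by the following *sign rule*, required for all $a\in\mathbb R^K$:

$$
\sum_k a_kW_k\ge 0\ \text{ almost surely}\quad\Longrightarrow\quad a_1,\dots,a_K\ge0. \tag{P}
$$

Separability implies (P) (Section 2), but not conversely (Section 4). The two theorems below therefore contain those of [1].

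### Identifiability

**Theorem 1** (contains [1, Theorem 1]). *Let $Y=WH=W'H'$ be two representations with $K$ sources. Suppose that $W$ and $W'$ satisfy (P), and that at least one of $H,H'$ has rank $K$. Then $\Phi=\Phi'$ up to a permutation of rows.*

The theorem of [1] follows by applying this to a single record of the process.

### Consistency

Suppose $H$ has rank $K$. Dividing $h_k$ by $\|h_k\|$ and multiplying $W_k$ by $\|h_k\|$ does not affect $Y$, $\Phi$ or (P). So, as in [1], we take $H$ to be stochastic when discussing estimation.

We observe $Y^{(i)}=W^{(i)}H$ for $i\le n$, with sample mean $\bar Y_n$. The GeomNMF estimator [1, Algorithm 1] is defined as follows.

- Let $S_n$ be the convex hull of the normalized records $Y^{(i)}/\|Y^{(i)}\|$, omitting any zero records.
- Let the rows of $\hat H_n$ be any $K$ points of $S_n$ spanning a simplex of maximum $(K-1)$-dimensional volume.
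- For a $K\times J$ matrix $G$, put $G_a=[\,G\ \ \mathbf 1\,]$ and $w(y,G)=[\,y\ \ \|y\|\,]\,G_a^\top(G_aG_a^\top)^+$, where $^+$ denotes the pseudoinverse. Set $\hat\mu_n=w(\bar Y_n,\hat H_n)$.
- Define $\hat\Phi_n$ by substituting $(\hat\mu_n,\hat H_n)$ in (1).

**Theorem 2** (contains [1, Theorem 2] and its consequences for GeomNMF). *Let $H$ be stochastic of rank $K$. Let $(W^{(i)})_{i\ge1}$ be stationary and ergodic, with finite mean and with marginal satisfying (P). Almost surely:*

*(a) $S_n\to\operatorname{conv}\{h_1,\dots,h_K\}$ in Hausdorff distance;*

*(b) the rows of $\hat H_n$ can be ordered so that $\hat H_n\to H$;*

*(c) with this ordering, $\hat\mu_n\to\mu$, $\hat\Phi_n\to\Phi$, and $w(Y^{(i)},\hat H_n)\to W^{(i)}$ for every $i$.*

### Previous proofs and credit

The only proofs I know of these statements are those in [1]. They adapt the geometric argument for separable non-negative factorization, in which the data determine a cone whose extreme rays are the source profiles [2, 3, 4]. A recent deterministic version is [5, Theorem 1]. The maximum-volume criterion is due to Winter [6], and its exactness when pure observations are present was analysed in [7].

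Several ideas used here are known in other settings.

- Condition (P) is the *joint irreducibility* of Blanchard and Scott [8], applied to the probability measures with densities $W_k/\mu_k$. After the translation (2) below, Theorem 1 is in substance an instance of the identifiability of such mixtures. Katz-Samuels, Blanchard and Scott [9] establish that result by analysing a recovery algorithm.
- It is classical that a basis is determined, up to order and scale, by the cone it generates. See, for example, [10].
- Normalizing each source, passing to the dual cone and using Hadamard's inequality all appear in the minimum-volume analysis of Fu, Huang and Sidiropoulos [11].

No result from these papers is used below.

### What is new

The contribution is the simplified argument. It treats $\Phi$ as a coordinate matrix in a space of random variables, so the profiles and their scales never have to be recovered. The same sign rule then drives the consistency proof.

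| Task | In [1] | Here |
|---|---|---|
| Use separability in Theorem 1 | Birkhoff's theorem, a recurrence lemma, random subsequences, closedness of finitely generated cones | A half-space contains the support |
| Match the sources | Two transition matrices and the cited theorem on non-negative matrices with non-negative inverses | A dimension count and one coordinate of a convex combination |
| Pass to $\Phi$ | Solve for the means and cancel the scales | Read off coordinates |
| Find nearly pure records | An $\varepsilon$–$\delta$ estimate for the normalization map, then ergodicity | One application of (P), then ergodicity |
| Locate the maximum-volume simplex | Characterize population maximizers, then use compactness and subsequences | One inequality |

One could shorten the identifiability proof of [1] by taking the closed cone generated by the support of $Y$ and matching its extreme rays. That version still has to identify the closed cone and carry the unknown scales through the means. The proof below has neither step.

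Theorem 1 uses only elementary linear algebra and linearity of expectation. Theorem 2 also uses the AM–GM inequality and two standard results.

- **Birkhoff's theorem.** For a stationary ergodic process and integrable $f$, one has $n^{-1}\sum_{i\le n}f(W^{(i)})\to\mathbb Ef(W)$ almost surely.
- **Hadamard's inequality.** For a real square matrix $A$, one has $(\det A)^2\le\prod_k\sum_iA_{ik}^2$.

## 2. Identifiability

**Separability implies (P).** If $\sum_ka_kW_k\ge0$ almost surely, then the closed half-space $\{v:\sum_k a_kv_k\ge0\}$ contains the support of $W$. It therefore contains $c_ke_k$, so $a_k\ge0$. ∎

**Proof of Theorem 1.** Applying (P) to $a$ and $-a$ shows that $W_1,\dots,W_K$ are linearly independent. In particular, each $\mu_k$ is positive. The same holds for $W'$. Put $X_k=W_k/\mu_k$ and $X'_k=W'_k/\mu'_k$. By (1),

$$
\frac{Y_j}{\mathbb EY_j}=\sum_k\phi_{kj}X_k=\sum_k\phi'_{kj}X'_k. \tag{2}
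$$

By linear independence, it suffices to show that the $X'_k$ are the $X_k$ in some order.

Say $H$ has rank $K$. Then it has a right inverse, so

$$
\operatorname{span}\{X_k\}\subseteq\operatorname{span}\{Y_j\}\subseteq\operatorname{span}\{X'_k\}.
$$

The outer spaces have dimension $K$, so all three coincide. Let $D$ be the set of non-negative, mean-one random variables in this space. In either basis, (P) says that being non-negative means having non-negative coordinates. Having mean one means that the coordinates sum to one. Hence

$$
\operatorname{conv}\{X_1,\dots,X_K\}=D=\operatorname{conv}\{X'_1,\dots,X'_K\}.
$$

In the basis $X_1,\dots,X_K$, every point of $D$ other than $X_k$ has $k$th coordinate less than $1$. Since $X_k$ is a convex combination of the points $X'_\ell\in D$, it must equal one of them. The $K$ distinct variables $X_k$ therefore exhaust the $X'_\ell$. ∎

The proof also describes $\Phi$ without reference to a factorization. The simplex $D$ is defined by $Y$ alone, and **column $j$ of $\Phi$ lists the barycentric coordinates of $Y_j/\mathbb EY_j$ in $D$.**

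## 3. Consistency

**Lemma.** *If $A$ is a $K\times K$ stochastic matrix with $(\det A)^2>1/2$, then its rows can be ordered so that $A_{kk}\ge(\det A)^2$ for every $k$.*

**Proof.** Let $m_k\le1$ be the largest entry of column $k$, and let $s_k$ be the sum of that column. Since $\sum_ks_k=K$, AM–GM gives $\prod_ks_k\le1$. By Hadamard's inequality,

$$
(\det A)^2\le\prod_k\sum_iA_{ik}^2\le\prod_km_ks_k\le\min_km_k.
$$

No row has two entries above $1/2$, so the $K$ column maxima lie in different rows. Order the rows to put these maxima on the diagonal. ∎

**Proof of Theorem 2.** The normalized records are $U^{(i)}H$, where $U^{(i)}=W^{(i)}/\|W^{(i)}\|$ is a probability vector. Once a non-zero record has appeared, let $B_n$ be a stochastic matrix whose $k$th row is a $U^{(i)}$, $i\le n$, with largest $k$th coordinate. The rows of $B_nH$ lie in $S_n$.

Fix $k$ and a rational $t\in(0,1)$. The combination $t\sum_\ell W_\ell-W_k$ has a negative coefficient, so by (P) it is negative with positive probability. Apply Birkhoff's theorem to the indicator of this event. Almost surely some record is non-zero and has $U^{(i)}_k>t$. There are countably many pairs $(k,t)$, so almost surely

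$$
B_n\to I\qquad\text{and}\qquad \bar Y_n\to\mu H, \tag{3}
$$

the second limit being Birkhoff's theorem again. Fix an outcome satisfying (3). The rest of the proof is deterministic.

(a) Put $T=\operatorname{conv}\{h_1,\dots,h_K\}$, so that $S_n\subseteq T$. Each point of $T$ is $pH$ for a probability vector $p$. The point $pB_nH$ lies in $S_n$ and tends to $pH$ uniformly in $p$.

(b) The rows of $\hat H_n$ lie in $T$, so $\hat H_n=A_nH$ with $A_n$ stochastic. For any stochastic $A$, the rows of $AH$ span a simplex of volume $|\det A|\operatorname{vol}(T)$. This is the usual volume formula in barycentric coordinates, and $\operatorname{vol}(T)>0$ because $H$ has rank $K$. Maximality therefore gives

$$
|\det A_n|\ge|\det B_n|\to1.
$$

By the Lemma, after reordering rows, every diagonal entry of $A_n$ tends to $1$. Since $A_n$ is stochastic, $A_n\to I$, and so $\hat H_n\to H$.

(c) This step is as in [1]. The matrix $H_aH_a^\top$ is invertible. For $G$ near $H$, the pseudoinverse in $w(y,G)$ is thus an ordinary inverse, and $w$ is continuous there. For $v\ge0$ we have $[\,vH\ \ \|vH\|\,]=vH_a$, so $w(vH,H)=v$. By (3) and (b),

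$$
\hat\mu_n\to w(\mu H,H)=\mu,\qquad w(Y^{(i)},\hat H_n)\to W^{(i)}.
$$

The denominators in (1) are positive, so $\hat\Phi_n\to\Phi$. ∎

Step (c) uses nothing about $\hat H_n$ except its convergence to $H$. By the continuous mapping theorem, it applies to any estimator that converges almost surely or in probability, with the same mode of convergence in the conclusion. This gives Corollary 2 and Proposition 1 of [1] in their stated generality.

## 4. Further consequences

These remarks are not needed for the proofs above.

**An explicit error bound.** Let $\varepsilon_n=1-\min_k(B_n)_{kk}$. Thus every source accounts for a share of at least $1-\varepsilon_n$ in one of the first $n$ records. Each row of $I-B_n$ has norm at most $2\varepsilon_n$, and $\|xH\|\le\|x\|$ for all $x$. Step (a) therefore gives

$$
d_{\rm Haus}(S_n,T)\le2\varepsilon_n.
$$

Now suppose $\varepsilon_n<1/(8K)$. For every complex vector $x$ we have $\|xB_n\|\ge(1-2\varepsilon_n)\|x\|$. Every eigenvalue of $B_n$ thus has modulus at least $1-2\varepsilon_n$, and

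$$
(\det A_n)^2\ge(1-2\varepsilon_n)^{2K}\ge1-4K\varepsilon_n>\tfrac12 .
$$

By the Lemma, the suitably ordered rows of $\hat H_n$ satisfy

$$
\|\hat h_{n,k}-h_k\|\le2\bigl(1-(A_n)_{kk}\bigr)\le8K\varepsilon_n .
$$

Neither constant depends on the conditioning of $H$. The compactness argument in [1] gives no bound on the vertex error.

**Condition (P) is strictly weaker than separability.** Let $K\ge2$ and $W_k=1+E_k$, with independent exponential variables $E_k$. The support $[1,\infty)^K$ meets no coordinate axis. Yet (P) holds: if $a_k<0$, then $\sum_\ell a_\ell W_\ell<0$ whenever $E_k$ is large enough and the other $E_\ell$ are at most $1$.

**Condition (P) is necessary for Theorem 2(a).** Suppose $\sum_\ell a_\ell W_\ell\ge0$ almost surely, with $a_k<0$. Then almost surely all the $U^{(i)}$ lie in a fixed closed half-space that excludes $e_k$. Since $p\mapsto pH$ is linear and injective, the distance from $h_k$ to $S_n$ stays bounded away from zero.

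**The law of one record determines $\Phi$.** In Theorem 1 it is enough that $Y=WH$ and $Y'=W'H'$ have the same law. Say $H$ has rank $K$. Choose $M$ with $HM=I$, and put $W''=Y'M$. Since $W=YM$, the pair $(W'',Y')$ has the law of $(W,Y)$. Hence $W''$ is non-negative, satisfies (P) and has mean $\mu$, and $W''H=Y'=W'H'$. Theorem 1 now applies.

**Multiplicative measurement error.** Suppose $Y=\alpha WH\operatorname{diag}(b)$, where the $b_j>0$ are fixed and $\alpha>0$ is random with $\mathbb E(\alpha\mid W)=1$. If $W$ satisfies (P), so does $\alpha W$, and its mean is still $\mu$. The matrix $H\operatorname{diag}(b)$ has the same rank as $H$, and $b_j$ cancels in (1). Theorem 1 therefore identifies the same $\Phi$. This proves the measurement-error corollary of [1] without its stationarity and weak-mixing assumptions.

## References

1. B. Jin, N. J. Spada, J. Creamean, M. D. Shupe and A. Datta, *Geometric identification and consistent estimation of source apportionment with application to Greenland Summit aerosols*, arXiv:2510.03616.
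2. D. Donoho and V. Stodden, *When does non-negative matrix factorization give a correct decomposition into parts?*, Advances in Neural Information Processing Systems 16 (2003), 1141–1148.
3. S. Arora, R. Ge, R. Kannan and A. Moitra, *Computing a nonnegative matrix factorization – provably*, STOC 2012; arXiv:1111.0952.
4. N. Gillis, *Nonnegative Matrix Factorization*, SIAM, 2020, Chapter 4.
5. J. Srisoparp and D. Ponnoprat, *Discovering topics from linear autoencoders*, arXiv:2610.34739.
6. M. E. Winter, *N-FINDR: an algorithm for fast autonomous spectral end-member determination in hyperspectral data*, Proc. SPIE 3753 (1999).
7. T.-H. Chan, W.-K. Ma, A. Ambikapathi and C.-Y. Chi, *A simplex volume maximization framework for hyperspectral endmember extraction*, IEEE Trans. Geosci. Remote Sens. 49 (2011).
8. G. Blanchard and C. Scott, *Decontamination of mutually contaminated models*, AISTATS 2014.
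9. J. Katz-Samuels, G. Blanchard and C. Scott, *Decontamination of mutual contamination models*, J. Mach. Learn. Res. 20 (2019); arXiv:1710.01167.
10. S. W. Smith, *Cone relationships of biorthogonal systems*, Pacific J. Math. 35 (1970), no. 3.
11. X. Fu, K. Huang and N. D. Sidiropoulos, *On identifiability of nonnegative matrix factorization*, IEEE Signal Process. Lett. 25 (2018); arXiv:1709.00614.
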